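# Nonexpansive fixed points in constant dimension: a one-page proof and an optimal bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Li and Yannakakis proved that, for constant $k$, an $\varepsilon$-fixed point of an $\ell_\infty$- or $\ell_1$-nonexpansive map of $[0,1]^k$ can be found in time $O(\log^{\lceil k/2\rceil}(1/\varepsilon))$. They treat the two norms separately, and their $\ell_\infty$ proof rests on a decomposition theorem and an earlier planar algorithm. We give a single one-page proof for both norms that uses only Banach's fixed point theorem. A further short argument improves the bound to the optimal $O(\log(1/\varepsilon))$ in every constant dimension.

## 1. Introduction

A map $f$ is *nonexpansive* if $\|f(x)-f(y)\|\le\|x-y\|$ for all $x,y$. It is a *$(1-\gamma)$-contraction* if $\|f(x)-f(y)\|\le(1-\gamma)\|x-y\|$. An *$\varepsilon$-fixed point* is a point $x$ with $\|f(x)-x\|\le\varepsilon$.

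The map is given by an oracle. As in earlier work, oracle calls, arithmetic operations and comparisons have unit cost. Throughout, $0<\varepsilon\le 1/2$, logarithms are binary, and algorithms are deterministic.

**Theorem 1** (Chen, Li and Yannakakis [CLY26a, Theorems 1 and 2]). *Fix $k$, and let the norm be $\ell_\infty$ or $\ell_1$. An $\varepsilon$-fixed point of a nonexpansive map $f:[0,1]^k\to[0,1]^k$ can be found in time $O(\log^{\lceil k/2\rceil}(1/\varepsilon))$.*

### Previous results and proofs

For $\ell_\infty$, Shellman and Sikorski obtained time $O(\log(1/\varepsilon))$ in the plane [SS02] and $O(\log^k(1/\varepsilon))$ in general [SS03]. Fearnley, Gordon, Mehta and Savani obtained $O(\log^k(1/\varepsilon))$ for $\ell_1$ [FGMS20]. For constant $k$, it is known that $O(\log(1/\varepsilon))$ *queries* suffice in both norms [CLY25, HLSW25].

The simplest previous proof of Theorem 1 that we know is the original one. Its $\ell_\infty$ part has three steps.

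1. It passes to a more general problem, in which $f$ may leave its box by $\varepsilon$.
2. It reduces the planar case of that problem, by a case analysis, to the algorithm of [SS02].
3. It proves a decomposition theorem that nests one solver inside another. Each inner solution is confined to a box computed from all earlier rounds, and an induction shows that these boxes are nonempty and almost invariant. An extension lemma from [CLY25] then shows that the outer solver sees a nonexpansive map.

The later paper [CLY26b] keeps this decomposition argument. The $\ell_1$ part of [CLY26a] is a separate nested bisection, analysed by a computation specific to that norm.

For large $k$, much faster $\ell_\infty$ algorithms are now known. They run in subexponential time (Feodorov and Haslebacher [FH26]; see also [CLY26b]), in time $(\log(1/\varepsilon))^{O(\log^2k)}$ (Soleymani and Farina [SF26]), and in polynomial time (OpenAI; see Fearnley's exposition [Fea26], of about thirty pages). As stated, these bounds do not give the exponent $\lceil k/2\rceil$ in small dimensions, and they do not cover $\ell_1$.

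### What is new

**A short proof of Theorem 1.** Section 2 is a complete proof for both norms, and it needs none of the three steps above. The answers passed to the outer solver need not be consistent with any nonexpansive map. Each answer only has to be closer to the true fixed point than the query was. This follows from one triangle inequality, after which the inner coordinates cancel in either norm.

**Two stronger statements.** Sections 3 and 4 are not needed for Theorem 1. They prove the following results.

**Theorem 2.** *Fix $k$ and a norm $\|w\|=\max_{u\in U}u\cdot w$, where $U=-U$ is a finite subset of $\mathbb Z^k$. An $\varepsilon$-fixed point of a nonexpansive map $f:[0,1]^k\to[0,1]^k$ can be found in time $O(\log(1/\varepsilon))$.*

This includes $\ell_1$ (take $U=\{\pm1\}^k$) and $\ell_\infty$ (take $U=\{\pm e_1,\dots,\pm e_k\}$), and for these norms the bound is optimal. Such a bound was posed as an open problem for $k=3$ in [CLY26a], and to our knowledge it is new for every $k\ge3$. Its hidden constant grows very quickly with $k$.

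The constants hidden in Theorem 1 are given in [CLY26a] as $c^k$ for $\ell_\infty$ and $k^k$ for $\ell_1$. Section 2 alone gives $k^{O(k)}$ for both. Combining our two arguments gives $c^k$ for both.

**Corollary 3.** *There is an absolute constant $c$ such that, for all $k$ and $\varepsilon$, both problems of Theorem 1 can be solved in time $c^k\log^{\lceil k/2\rceil}(1/\varepsilon)$.*

### Ideas taken from elsewhere

Damping a nonexpansive map to a contraction is standard. Bisection along diagonals in the $\ell_\infty$ plane goes back to [SS02]. Nested search with higher inner precision appears in [FGMS20, CLY26a]. For $\ell_1$, the algorithm of Section 2, including its rule of cutting along the larger displacement, is essentially that of [CLY26a]. What we add there is the shorter analysis that also covers $\ell_\infty$.

In Section 3, replacing the fixed point by a nearby grid point follows [CLY25]; compare [HLSW25, Fea26]. For $\ell_\infty$, inclusion (3) is the pyramid observation of [CLY25]. The shortcut rule is modelled on the move-to-root heuristic [AM78] and on Clarkson's reweighting method [Cla95].

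## 2. Proof of Theorem 1

In this section the norm is $\ell_1$ or $\ell_\infty$.

**The game.** A point $p^*\in[0,1]^b$ is hidden, and a margin $\eta\in(0,1/2]$ is known. We repeatedly name a point $p\in\mathbb R^b$. Each time, an opponent must either *concede* or reply with a point $q$ such that

$$\|q-p^*\|<\|p-p^*\|-2\eta. \tag{1}$$

**Lemma 4.** *For $b=2$, we can force a concession in time $O(\log(1/\eta))$.*

*Proof.* We have $\max(|s|,|t|)=\left|\frac{s+t}{2}\right|+\left|\frac{s-t}{2}\right|$. So after a linear change of coordinates we may assume that the norm is $\ell_1$ and that $p^*\in[-1,1]^2$.

Maintain an axis-parallel rectangle containing $p^*$, initially $[-1,1]^2$, and name its centre $p$. Suppose the reply is $q$. Up to swapping and reflecting coordinates, $q_1-p_1\ge|q_2-p_2|$. Then

$$\|q-p^*\|\ \ge\ (q_1-p_1^*)+|p_2-p_2^*|-|q_2-p_2|\ \ge\ (p_1-p_1^*)+|p_2-p_2^*|.$$

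With (1), this gives $|p_1^*-p_1|+(p_1^*-p_1)>2\eta$, that is, $p_1^*>p_1+\eta$. So we can discard half of the rectangle, and the side being halved is longer than $2\eta$. This can happen at most $\lceil\log(1/\eta)\rceil$ times for each of the two sides. ∎

Contractions supply replies in this game. If $g$ is a $(1-\gamma)$-contraction, in any norm, with fixed point $x^*$, then

$$\|g(x)-x\|>\delta\quad\Longrightarrow\quad\|g(x)-x^*\|<\|x-x^*\|-\gamma\delta/2. \tag{2}$$

Indeed, $\delta<\|g(x)-x^*\|+\|x^*-x\|\le2\|x-x^*\|$, and applying $g$ reduces the distance to $x^*$ by at least $\gamma\|x-x^*\|$.

**Lemma 5.** *Fix an even $k$, and let $\gamma,\delta\in(0,1/2]$. A $\delta$-fixed point of a $(1-\gamma)$-contraction $g:\mathbb R^k\to[0,1]^k$ can be found in time $O(\log^{k/2}\frac1{\gamma\delta})$.*

*Proof.* We use induction on $k$, the case $k=0$ being trivial. Write points as $(p,y)\in\mathbb R^2\times\mathbb R^{k-2}$. By Banach's theorem, $g$ has a fixed point $x^*=(p^*,y^*)\in[0,1]^k$. Run the strategy of Lemma 4 with $\eta=\gamma\delta/6$, and simulate the opponent as follows.

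When $p$ is named, consider the map sending $y$ to the last $k-2$ coordinates of $g(p,y)$. It is a $(1-\gamma)$-contraction, so we can recursively find an $\eta$-fixed point $y$ of it. Thus

$$g(p,y)=(q,y')\qquad\text{with}\qquad\|y'-y\|\le\eta.$$

If $(p,y)$ is a $\delta$-fixed point of $g$, concede and output it. Otherwise reply $q$.

We check that this reply is legal. By the triangle inequality and (2),

$$\|(q,y)-x^*\|\ \le\ \|g(p,y)-x^*\|+\eta\ <\ \|(p,y)-x^*\|-2\eta.$$

This says that $\varphi(\|q-p^*\|)<\varphi(\|p-p^*\|)-2\eta$, where $\varphi(t)=t+\|y-y^*\|$ for $\ell_1$ and $\varphi(t)=\max(t,\|y-y^*\|)$ for $\ell_\infty$. In both cases $\varphi$ is nondecreasing and $1$-Lipschitz, so (1) follows.

Hence we finish after $O(\log\frac1\eta)$ recursive calls, each costing $O(\log^{k/2-1}\frac1{\gamma\eta})$. Both logarithms are $O(\log\frac1{\gamma\delta})$. ∎

*Proof of Theorem 1.* If $k$ is odd, replace $f$ by $(x,t)\mapsto(f(x),0)$. So assume $k$ is even. Let $\pi:\mathbb R^k\to[0,1]^k$ clamp each coordinate to $[0,1]$. This map is nonexpansive.

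Put $\gamma=\varepsilon/(2k)$. Apply Lemma 5 to $g=(1-\gamma)\,f\circ\pi$ with $\delta=\varepsilon/2$, and let $x$ be the result. Since $g(x)=\pi g(x)$,

$$\|f(\pi x)-\pi x\|\le\|f(\pi x)-g(x)\|+\|\pi g(x)-\pi x\|\le\gamma k+\delta=\varepsilon.$$

So $\pi x$ is an $\varepsilon$-fixed point of $f$, found in the claimed time. ∎

## 3. Logarithmic time in every constant dimension

We now win the same game in any fixed dimension $b$, for any fixed norm $\|w\|=\max_{u\in U}u\cdot w$ with $U=-U\subset\mathbb Z^b$ finite.

**Proposition 6.** *We can force a concession in time $O(\log(1/\eta))$, naming only points of $[0,1]^b$.*

The plan is to run a constant number of one-dimensional searches side by side. Each round produces a short list of guesses, at least one of which is right. We act on all the guesses, and a right guess saves more steps than all of them together cost.

### 3.1 What a reply reveals

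Fix a power of two $D$ with $\|x\|<D$ on the cube. Let $N$ be the least power of two with $N\ge D/\eta$. Let $z$ be the unknown point obtained by rounding the coordinates of $p^*$ down to multiples of $1/N$. Then $\|z-p^*\|\le\eta$. So by (1), the reply $q$ to a named point $x$ satisfies $\|z-q\|<\|z-x\|$.

Define

$$A=\{u-u':u,u'\in U,\ u\ne u'\},\qquad J(w)=\{u\in U:u\cdot w=\|w\|\}.$$

The set $J(w)$ is nonempty, and $J(-w)=-J(w)$. It depends only on the signs of the numbers $a\cdot w$ for $a\in A$. Here and below, a sign is $-$, $0$ or $+$.

The *colour* of a point $x$ with reply $q$ is the set $C(x)=\{u\in U:u\cdot(q-x)>0\}$. It never contains both $u$ and $-u$. For $u\in J(z-x)$ we have

$$u\cdot(q-x)=u\cdot(z-x)-u\cdot(z-q)\ge\|z-x\|-\|z-q\|>0.$$

Therefore

$$J(z-x)\subseteq C(x). \tag{3}$$

### 3.2 A short list of guesses

Suppose that each $a\in A$ is given a finite set $M_a\subset\mathbb R$ of *marks*. The *gaps* of $a$ are the maximal open intervals of $\mathbb R\setminus M_a$. A *guess* is a pair $(a,G)$, where $G$ is a gap of $a$. It is *right* if $a\cdot z\in G$.

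Put $K=2^{|U|}|A|$. This number does not depend on how many marks there are.

**Lemma 7.** *In time depending only on $U$ and the number of marks, we can either obtain a concession or list at most $K$ guesses, at least one of which is right.*

*Proof.* Partition the cube into *cells* according to the signs of all the numbers $a\cdot x-m$, for $a\in A$ and $m\in M_a$. Compute a set $Q$ containing one point from each nonempty cell, for example by Fourier–Motzkin elimination for each sign pattern. Name every point of $Q$, and suppose that the opponent does not concede.

Say that $x$ and $y$ *collide* if, for some $a\in A$, the numbers $a\cdot x$ and $a\cdot y$ lie in the same gap of $a$. Call $y\in Q$ *plausible* if $J(y-x)\subseteq C(x)$ for every $x\in Q$ that does not collide with $y$. The case $x=y$ is allowed throughout.

*(i) The point $r\in Q$ in the cell of $z$ is plausible.* Suppose that $x\in Q$ does not collide with $r$. For each $a$, the numbers $a\cdot r$ and $a\cdot z$ are either equal or lie in a common gap that does not contain $a\cdot x$. So $a\cdot(r-x)$ and $a\cdot(z-x)$ have the same sign. By (3), $J(r-x)=J(z-x)\subseteq C(x)$.

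*(ii) Any two plausible points $x,y$ of the same colour collide.* Otherwise take $u\in J(y-x)$. Then $u\in C(x)$, and also $-u\in J(x-y)\subseteq C(y)=C(x)$. This is impossible.

For each colour that occurs among the plausible points, choose one plausible point $y$ of that colour, and list all guesses $(a,G)$ with $a\cdot y\in G$. This gives at most $K$ guesses. By (i) and (ii), one of the chosen points collides with $r$. So some listed guess $(a,G)$ has $a\cdot r\in G$, and hence $a\cdot z\in G$. ∎

### 3.3 Binary search with shortcuts

*Proof of Proposition 6.* Every number $a\cdot z$ lies in the set $S=\frac1N\mathbb Z\cap[-2D,2D)$, which has $4DN$ elements.

For each $a\in A$ we maintain a *search diagram* $T_a$. This is a finite rooted directed acyclic graph. Each inner node tests whether a real input $t$ lies in some interval, and has a "yes" successor and a "no" successor. The leaves are labelled by elements of $S$, and every $t\in S$ is led from the root to the leaf labelled $t$.

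Initially $T_a$ is ordinary binary search on $S$. This tree is stored implicitly: a node is a range of $S$, and its children are the two halves of that range.

Repeat the following round.

1. For each $a$, let $M_a$ consist of the finite interval endpoints and the leaf labels at all nodes within $K+1$ steps of the root of $T_a$.
2. Apply Lemma 7 with these marks. Stop if the opponent concedes.
3. For each listed guess $(a,G)$, follow any $t\in G$ from the root of $T_a$ for $K+1$ steps, stopping early at a leaf. Let $\nu(a,G)$ be the node reached. It does not depend on $t$, because $G$ contains no mark.
4. For each listed guess $(a,G)$ in turn, give $T_a$ a new root with the instruction: "if $t\in G$, go to $\nu(a,G)$; otherwise go to the previous root."

After passing through the new nodes, every input rejoins its old path, so it reaches the same leaf as before. Each $M_a$ has at most $2^{K+3}$ elements, so a round takes constant time.

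Let $\Phi$ be the sum, over $a\in A$, of the number of tests that $T_a$ performs on input $a\cdot z$. Initially $\Phi=|A|\log(4DN)=O(\log(1/\eta))$.

Consider a round without a concession. It creates at most $K$ nodes, so it adds at most $K$ tests to this sum. Now let $(a,G)$ be a right guess. Then $a\cdot z$ is not a mark, so its old path to its leaf had more than $K+1$ tests. Its new path takes the shortcut to $\nu(a,G)$ and omits the first $K+1$ of them.

So $\Phi$ decreases by at least one in every such round. Since $\Phi\ge0$, there are $O(\log(1/\eta))$ rounds. ∎

All marks lie in $S$, so the named points can be taken to be rational with $O(\log(1/\eta))$ bits. The algorithm therefore does not exploit arithmetic on long numbers.

*Proof of Theorem 2.* Take $b=k$, $\gamma=\varepsilon/(2D)$, $\delta=\varepsilon/2$ and $\eta=\gamma\delta/4$. The map $g=(1-\gamma)f$ is a contraction of the cube. Let $p^*$ be its fixed point.

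Run the strategy of Proposition 6. When $p$ is named, concede if $\|g(p)-p\|\le\delta$, and otherwise reply $g(p)$. This reply is legal by (2). A concession occurs within time $O(\log(1/\varepsilon))$, and at that point $\|f(p)-p\|\le\gamma D+\delta=\varepsilon$. ∎

**Optimality.** The standard one-dimensional argument gives a matching lower bound for $\ell_1$ and $\ell_\infty$. For each multiple $s$ of $5\varepsilon$ in $[0,1]$, let

$$f_s(x)=\big(\operatorname{median}(x_1-2\varepsilon,\ s,\ x_1+2\varepsilon),\,0,\dots,0\big).$$

This is a nonexpansive map of the cube. Any $\varepsilon$-fixed point of it satisfies $|x_1-s|\le\varepsilon$, and so determines $s$. Over this family, each query has at most three possible answers. Hence at least $\log_3\frac1{5\varepsilon}$ queries are needed.

## 4. Dependence on the dimension

*Proof of Corollary 3.* In this proof all implied constants are absolute. Put $\Lambda=\log(1/\varepsilon)\ge1$. As in the proof of Theorem 1, it suffices to find an $(\varepsilon/2)$-fixed point of $g=(1-\gamma)f\circ\pi$, where $\gamma=\varepsilon/(2k)$.

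Suppose first that $\Lambda\le k$. Iterate $g$ from the origin. The $n$-th iterate $x$ satisfies $\|g(x)-x\|\le k(1-\gamma)^n$. So the time needed is polynomial in $k$ and $1/\varepsilon$. This is $2^{O(k)}$, because $1/\varepsilon\le2^k$.

Now suppose that $\Lambda>k$. Pad the dimension to $4m$, where $m=\lceil k/4\rceil$. Run the recursion of Lemma 5 on blocks of four coordinates, using Proposition 6 with $b=4$ in place of Lemma 4. The check that replies are legal is unchanged.

The game at depth $j=1,\dots,m$ has margin $(\varepsilon/2)(\gamma/6)^j$, so it takes $O(j\Lambda)$ steps. The total time is therefore $2^{O(k)}\,m!\,\Lambda^m$. Since $m<\Lambda$, we have $m!\le\Lambda^{m-1}$. Finally, $2m-1\le\lceil k/2\rceil$, so the time is $2^{O(k)}\Lambda^{\lceil k/2\rceil}$. ∎
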